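\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Toric degenerations in the Pl\"ucker embedding]
{Toric Degenerations of Schubert Varieties of $SL_n/B$
in the Pl\"ucker Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We degenerate a large class of Schubert varieties of $SL_n/B$, including all
those with $n\leq 7$, to normal toric varieties inside their Pl\"ucker
embedding, and we express their Demazure characters by Minkowski sums of
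lattice polytopes. We then exhibit a smooth Schubert variety for which no such
degeneration and no such polytopes exist, and we deduce that the same is true
of almost all Schubert varieties as $n$ grows.
\end{abstract}

\maketitle

\section*{Introduction}

This paper examines how far the programme of Dehy and Yu \cite{DY1,DY2} can be
carried. For certain permutations, they attach a polytope to each fundamental
weight so that the Minkowski sums give all the Demazure characters, and they
degenerate the Schubert variety, together with its fundamental line bundles, to
the toric variety of these polytopes. We extend both results to a much larger
class, which settles every Schubert variety of $SL_n$ for $n\leq 7$. We also
prove that both statements are false for general permutations, whatever
polytopes one uses.

Let $G=SL_n(\C)$, let $B$ be the group of upper triangular matrices in $G$, and
let $W$ be the group of permutations of $[n]=\{1,\ldots,n\}$, with simple
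reflections $s_i$. For $w\in W$ put $w[k]=\{w(1),\ldots,w(k)\}$ and
$X_w=\overline{BwB}/B$. Points of $G/B$ are flags
$F_1\subset\cdots\subset F_{n-1}$ in $\C^n$, and $\C^z$ denotes the span of the
first $z$ basis vectors. For $I\subset[n]$, we write $\varepsilon_I\in\Z^n$ for
its indicator vector, and $I+t$, $I-t$ for the sets obtained by adding or
removing $t$. The fundamental weights are $\omega_k=\varepsilon_{[k]}$, and
$\lambda=\sum_{k=1}^{n-1}m_k\omega_k=(\lambda_1,\ldots,\lambda_n)$ is always
dominant.

The multicone over $X_w$ has coordinate ring $R_w=\bigoplus_\lambda
R_w(\lambda)$, where $R_w(\lambda)=H^0(X_w,\mathcal L_\lambda)$ is dual to the
Demazure module $E_w(\lambda)$. It is generated by the Pl\"ucker coordinates
$p_I$ which are nonzero on $X_w$. Let $\mathfrak a_w$ be the ideal of relations
among them. We give $p_I$ the degree $\omega_{|I|}$ and the weight
$\varepsilon_I$, so that $R_w(\lambda)$ and $E_w(\lambda)$ have the same
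character. We study the following two properties of $w$.
\begin{itemize}
\item[(G)] The initial ideal of $\mathfrak a_w$ for some weight vector is a
prime binomial ideal. In other words, $X_w$ has a toric Gr\"obner degeneration
in its Pl\"ucker embedding.
\item[(M)] There are a lattice $\Lambda$, a homomorphism
$\pi:\Lambda\to\Z^n$, rational polytopes
$\Delta_1,\ldots,\Delta_{n-1}\subset\Lambda\otimes\R$ and an integer $D\geq1$
such that
$$
\operatorname{char}E_w(\lambda)=
\sum_{x\in\Lambda\cap\sum_k m_k\Delta_k}e^{\pi(x)}
$$
whenever all the $m_k$ are divisible by $D$.
\end{itemize}
A weight map which also depends linearly on $\lambda$, as in \cite{DY1}, is
brought to this form by adding $n-1$ coordinates to $\Lambda$.

Gonciulea and Lakshmibai \cite{GL} proved (G) for flag varieties and Kempf
varieties. Dehy and Yu proved (G) and (M) for a class which contains all of $W$
for $n=3$ and misses four elements for $n=4$. Caldero \cite{Ca} then showed, in
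all types, that every $R_w$ degenerates to a normal semigroup algebra; see also
\cite{AB}. His semigroups need not be generated in the fundamental degrees, and
their slices need not be additive in $\lambda$, as one sees for particular
reduced words in \cite{BLMM}. His theorem therefore gives neither (G) nor (M).

The earlier result closest to ours is that of Fourier \cite{Fo}. He obtained
polytopes with the Minkowski property, and toric degenerations, for the
\emph{triangular} permutations, which are those avoiding $4231$ and $2413$.
Degenerations of $G/B$ were restricted to Schubert varieties by Kogan and
Miller \cite{KM}, whose limits are reducible in general, and by Clarke and
Mohammadi \cite{CM}, who examine when those given by block diagonal matching
fields remain toric. Minkowski sums of Gelfand--Tsetlin polytopes for particular
Bott--Samelson varieties and flagged Schur modules appear in \cite{Ki,LMS}.

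We prove three results.
\begin{itemize}
\item Both (G) and (M) hold, with a normal special fiber and with lattice
polytopes, for the \emph{tame} permutations of Definition~\ref{defn:tame} and
for their images under the diagram automorphism (Theorem~\ref{thm:positive}).
This class contains those of Dehy--Yu and of Fourier, all $321$-avoiding
permutations, and all of $W$ if $n\leq7$.
\item There is a smooth Schubert variety for which both (G) and (M) fail
(Theorem~\ref{thm:negative}). So Caldero's theorem cannot be strengthened to
either property.
\item There is a constant $c>0$ such that, for large $n$, at most $(n!)^{1-c}$
elements of $W$ satisfy (G) or (M) (Theorem~\ref{thm:count}).
\end{itemize}

For the first result, we parametrize $X_w$ by matrices with a staircase of
zeros, and we show that the sums of diagonals of the minors are stable under
crystal operators. For the other two, we observe that either property singles
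out exactly two terms in every incidence relation. Ramsey's theorem then shows
that these choices cannot always be made consistently.

Section~1 introduces tame permutations. Section~2 gives a criterion for
degeneration, whose conditions are checked in Sections~3 and~4. Section~5
derives a necessary condition for (G) or (M), and Section~6 gives a permutation
violating it. The main theorems are collected in Section~7.

\section{Tame permutations and a total order on $[n]$}

A set $I\subset[n]$ with $1\leq|I|=k\leq n-1$ is \emph{admissible} for $w$ if
\begin{equation}\label{eq:adm}
|I\cap(z,n]|\leq|w[k]\cap(z,n]|\qquad\text{for all }z.
\end{equation}
Equivalently, some bijection $I\to w[k]$ decreases no element. We recall the
following standard facts. The first is the tableau criterion for the Bruhat
order \cite[\S2.6]{BB}, and for the second see \cite[Chapter~3]{BK}.

\begin{thm}\label{thm:standard}
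\begin{enumerate}
\item The coordinate $p_I$ is nonzero on $X_w$ if and only if $I$ is
admissible. A flag lies in $X_w$ if and only if all its non-admissible
Pl\"ucker coordinates vanish. The same condition describes the image of $X_w$
in any partial flag variety.
\item The $p_I$ generate $R_w$, and $H^i(X_w,\mathcal L_\lambda)=0$ for $i>0$.
\end{enumerate}
\end{thm}

\begin{defn}\label{defn:tame}
A position $k\in[n]$ is \emph{pinned} if there are $i<k<j$ with
$w(k)<w(j)<w(i)$, and \emph{free} otherwise. The permutation $w$ is \emph{tame}
if there are no six distinct positions
$$
i_1,i_2\ <\ i_3,i_4\ <\ i_5,i_6
$$
such that $i_3$ and $i_4$ are both pinned and
$$
w(i_5),w(i_6)\ <\ w(i_1)\ <\ w(i_3),w(i_4)\ <\ w(i_2).
$$
No order is imposed between two terms separated by a comma.
\end{defn}

Let $\Theta$ be the diagram automorphism, $\Theta(w)(i)=n+1-w(n+1-i)$.

\begin{lem}\label{lem:classes}
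\begin{enumerate}
\item If $w$ avoids $4231$ and $2413$, then $w$ is tame.
\item If $w$ avoids $4231$ and $2431$, in particular if it avoids $321$, then
$w$ is tame.
\item If $n\leq6$, every $w$ is tame. If $n=7$, then $w$ or $\Theta(w)$ is tame.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $w$ is not tame. Take $i_1,\ldots,i_6$ as in the definition, with
$w(i_4)<w(i_3)$, and take $i<i_3<j$ with $w(i_3)<w(j)<w(i)$.

(1) If $i<i_1$, the positions $i,i_1,i_3,i_5$ carry the pattern $4231$. If
$j<i_5$, so do $i,i_3,j,i_5$. Otherwise $i_1,i,i_5,j$ carry $2413$.

(2) The positions $i_1,i_2,i_3,i_5$ carry $2431$ or $4231$.

(3) The position $j$ is none of the six, so $n\geq7$. If $n=7$, then $i=i_2$,
and hence $w(i_1)=3$, $w(i_3)=5$, $w(j)=6$ and $w(i_2)=7$. Thus
$\{w(1),w(2)\}=\{3,7\}$, and $5$ is not one of the last two entries of $w$. If
$\Theta(w)$ were not tame either, we would have $\{w(6),w(7)\}=\{1,5\}$.
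\end{proof}

Put $\mu(k)=\max w[k]$. A position $k$ is free exactly when
$[w(k),\mu(k)]\subset w[k]$.

\begin{defn}\label{defn:order}
Let $h(k)=w(k)$ if $k$ is pinned, and $h(k)=\mu(k)$ if $k$ is free. We write
$s\prec t$ if $h(s)<h(t)$, or if $h(s)=h(t)$ and $s<t$.
\end{defn}

Thus $w(k)\leq h(k)\leq\mu(k)$ and $h(k)\in w[k]$. For example, $w=4231$ gives
$h=(4,2,4,4)$ and $2\prec1\prec3\prec4$. Tameness will be used only through the
next lemma.

\begin{lem}\label{lem:hole}
Let $w$ be tame, let $a\leq k<l$, and let $d$ be the $\prec$-largest element of
$[k]$. Suppose that $a$ has a $\prec$-successor in $[l]$ which is not in $[k]$,
and that
$$
|\{s\in[l]\mid s\preceq a\}|\leq h(a)-2.
$$
Then at most one $c\in[l]\setminus[k]$ satisfies $a\prec c\prec d$.
\end{lem}
\begin{proof}
Otherwise we have $a\prec c_1\prec c_2\prec d$ with
$c_1,c_2\in[l]\setminus[k]$, where $c_1$ is the successor of $a$ in $[l]$. If
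$c_i$ were free, then $h(c_i)=\mu(c_i)\geq h(d)$ and $c_i>d$ would give
$d\prec c_i$. So $c_1$ and $c_2$ are pinned. Since $h(a)$ and $h(d)$ lie in
$w[k]$, we get
$$
h(a)<w(c_1)<w(c_2)<h(d).
$$

Among the $h(a)$ positions $s$ with $w(s)\leq h(a)$, at least two lie outside
$\{s\in[l]\mid s\preceq a\}$. We claim that any such $s$ satisfies $s>c_1,c_2$.
This is clear if $s>l$. If $s\leq l$, then $c_1\preceq s$, so
$h(s)\geq w(c_1)>w(s)$. Hence $s$ is free and $w(c_1)\in(w(s),\mu(s)]$, which
forces $c_1<s$. Then $\mu(s)\geq h(d)>w(c_2)>w(s)$, which forces $c_2<s$.

In particular $s>k$, so $w(s)<h(a)$. The positions of the values $h(a)$ and
$h(d)$, the positions $c_1,c_2$, and two such $s$ now contradict tameness.
\end{proof}

\section{A criterion for degeneration}

In this section $\prec$ is any total order on $[n]$. We consider $n\times n$
matrices whose rows are numbered from top to bottom, and whose columns, labelled
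by $[n]$, are arranged from left to right in the order $\prec$. Given
$h:[n]\to[n]$, a matrix is \emph{$h$-bounded} if each column $k$ vanishes below
row $h(k)$.

A \emph{chain of size $k$} is a map $x:[k]\to[n]$ such that $s\prec t$ implies
$x(s)<x(t)$. It is determined by its image. We identify it with the matrix
having $1$ in the places $(x(t),t)$ and $0$ elsewhere.

Let us recall the crystal structure on matrices $M$ with nonnegative integer
entries. Regard each entry as a number of \emph{units}. Read the columns from
left to right, each from bottom to top. Write an opening bracket for each unit
of row $i$ and a closing bracket for each unit of row $i+1$, and cancel matching
brackets. The operator $f_i$ moves the unit of the first remaining opening
bracket down one row, and $e_i$ moves the unit of the last remaining closing
bracket up one row. They are undefined if there is no such bracket. The weight
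of $M$ is its vector of row sums $\pi(M)$. This is the crystal of a tensor
product of symmetric powers of $\C^n$.

Let $M_\lambda=\sum_km_kx_k$, where $x_k$ is the chain with image $[k]$. Each
unit in row $i+1$ is preceded on its chain by a unit in row $i$. So $M_\lambda$
is a highest weight element, of weight $\lambda$, and its connected component
$\B^\prec(\lambda)$ is the crystal of the irreducible module of highest weight
$\lambda$.

\begin{thm}[\cite{Ka}]\label{thm:demazure}
For a reduced expression $w=s_{i_1}\cdots s_{i_r}$, let $\B_w^\prec(\lambda)$ be
the set of all defined elements $f_{i_1}^{a_1}\cdots f_{i_r}^{a_r}M_\lambda$
with $a_j\geq0$. This set does not depend on the reduced expression, and its
character is that of $E_w(\lambda)$.
\end{thm}

Given $h$, let $\Gamma(\lambda)$ be the set of sums of $h$-bounded chains with
$m_k$ summands of size $k$ for each $k$. Let
$\Gamma=\bigcup_\lambda\Gamma(\lambda)$ and $\Delta_k=\conv\Gamma(\omega_k)$.
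Column $k$ of an element of $\Gamma(\lambda)$ has sum $\lambda_k$.

\begin{thm}\label{thm:criterion}
Let $w\in W$, and let $h\geq w$ be weakly increasing along $\prec$. Suppose
that, for all $\lambda$,
\begin{enumerate}
\item for every invertible $h$-bounded complex matrix, the flag whose $k$-th
space is spanned by the columns labelled $1,\ldots,k$ lies in $X_w$;
\item every element of $\B_w^\prec(\lambda)$ is $h$-bounded;
\item if $M\in\Gamma(\lambda)$ and $f_iM$ is defined and $h$-bounded, then
$f_iM\in\Gamma(\lambda)$.
\end{enumerate}
Then $\B_w^\prec(\lambda)=\Gamma(\lambda)$, and this is the set of integer
points of $\sum_km_k\Delta_k$. Moreover, $\C[\Gamma]$ is normal and is defined
by an initial ideal of $\mathfrak a_w$. In particular {\rm(G)} holds, and
{\rm(M)} holds with $D=1$.
\end{thm}
\begin{proof}
Let $\B^h(\lambda)$ be the set of $h$-bounded elements of $\B^\prec(\lambda)$.
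The $e_i$ preserve $h$-boundedness. So every element of $\B^h(\lambda)$ is
reached from $M_\lambda$ by operators $f_i$ through $h$-bounded matrices, and
conditions (2) and (3) give
\begin{equation}\label{eq:incl}
\B_w^\prec(\lambda)\subset\B^h(\lambda)\subset\Gamma(\lambda).
\end{equation}

Let $\xi$ be the generic $h$-bounded matrix. Its determinant is nonzero because
$h\geq w$. By (1), there is a homomorphism $\varphi:R_w\to\C[\xi]$ sending $p_I$
to the minor with rows $I$ and columns $1,\ldots,|I|$. Take a term order which
selects the diagonal term of every minor of a generic matrix, the columns being
arranged by $\prec$. Each $h$-bounded chain is then the leading exponent of a
minor, and each element of $\Gamma(\lambda)$ is the leading exponent of an
element of $\varphi(R_w(\lambda))$. Hence
$$
|\Gamma(\lambda)|\leq\dim\varphi(R_w(\lambda))\leq\dim R_w(\lambda)
=|\B_w^\prec(\lambda)|.
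$$
So equality holds here and in \eqref{eq:incl}. The degrees in the columns
determine $\lambda$, so $\varphi$ is injective, and the initial algebra of its
image is $\C[\Gamma]$. That is, the nonzero minors form a SAGBI basis. By
\cite[Theorem~11.4]{St}, the ideal of relations among their leading terms is an
initial ideal of $\mathfrak a_w$.

Now let $M$ be an integer point of $\sum_km_k\Delta_k$. It is nonnegative and
$h$-bounded, and $tM\in\Gamma(t\lambda)=\B^h(t\lambda)$ for some integer
$t\geq1$. The bracket words of $tM$ are those of $M$ with each letter repeated
$t$ times. So $e_i(tM)$ is defined if and only if $e_iM$ is, and then
$e_i^t(tM)=t\,e_iM$. If $M^+$ is the highest element of the component of $M$, it
follows that $tM^+=M_{t\lambda}=tM_\lambda$. Hence
$M\in\B^h(\lambda)=\Gamma(\lambda)$.

Finally, an integer point of the cone spanned by $\Gamma$ lies in
$\sum_km_k\Delta_k$ for some real $m_k\geq0$. These are differences of column
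sums, hence integers. So $\Gamma$ is saturated and $\C[\Gamma]$ is normal.
\end{proof}

In the next two sections we check these conditions for the function $h$ and the
order $\prec$ of Definition~\ref{defn:order}.

\section{Conditions (1) and (2) of Theorem~\ref{thm:criterion}}

These two conditions hold for every $w$.

\begin{lem}\label{lem:cond1}
Condition {\rm(1)} is satisfied.
\end{lem}
\begin{proof}
If the minor with rows $I$ and columns $[k]$ of an $h$-bounded matrix is
nonzero, then $I=\{r_1,\ldots,r_k\}$ with $r_s\leq h(s)$ for all $s$. By
Theorem~\ref{thm:standard}, it is enough to check \eqref{eq:adm}. Fix $z$. If no
$t\leq k$ satisfies $w(t)\leq z<h(t)$, then $r_s>z$ implies $w(s)>z$, and we are
done.

Otherwise let $t$ be the largest such position. It is free, so
$(z,\mu(t)]\subset w[t]$. For $s\leq t$ we have $r_s\leq\mu(t)$. Hence at most
$\mu(t)-z=|w[t]\cap(z,n]|$ of $r_1,\ldots,r_t$ exceed $z$. For $t<s\leq k$, the
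inequality $r_s>z$ again implies $w(s)>z$.
\end{proof}

By transposing the definition of $e_i$ and $f_i$, one obtains operators which
move units horizontally between two adjacent columns. They commute with the
$e_i$ and $f_i$ in the following sense \cite{DK,vL}: if a horizontal and a
vertical operator are both defined on $M$, then both composites are defined on
$M$ and agree.

\begin{lem}\label{lem:swap}
Let $\prec$ be any total order, and let $s<t$ be such that $t$ is the
$\prec$-successor of $s$. Let $\prec'$ be obtained by exchanging $s$ and $t$.
There is a crystal isomorphism
$\sigma:\B^\prec(\lambda)\to\B^{\prec'}(\lambda)$ which only moves units
horizontally between the columns $s$ and $t$. If both these columns of $M$
vanish below row $z$, then column $t$ of $\sigma M$ vanishes below row $z-1$.
\end{lem}
\begin{proof}
For the horizontal operators, the rows are read from top to bottom, each from
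right to left. Column $s$ gives the opening brackets and column $t$ the closing
ones.

In $M_\lambda$, a chain of size $k\geq t$ meets the columns $s$ and $t$ in
consecutive rows. So all the closing brackets of a row cancel against opening
brackets of the preceding row. There remain the $\lambda_s-\lambda_t$ opening
brackets coming from the chains of size $k$ with $s\leq k<t$. By the commutation
property, every element of $\B^\prec(\lambda)$ has exactly $\lambda_s-\lambda_t$
uncancelled opening brackets.

Let $\sigma$ move all the corresponding units to the right, and then exchange
the labels of the two columns. Up to this relabelling, $\sigma$ is a power of a
horizontal operator, so it commutes with the $e_i$ and $f_i$. It sends the
matrix $M_\lambda$ for $\prec$ to the matrix $M_\lambda$ for $\prec'$, so it is
an isomorphism. For the last assertion, an opening bracket in row $z$ is
followed by no closing bracket. Its unit therefore leaves the left column, which
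is column $t$ of $\sigma M$.
\end{proof}

The isomorphism $\sigma$ carries $\B_w^\prec(\lambda)$ onto
$\B_w^{\prec'}(\lambda)$ for every $w$. The case $g=w$ of the next proposition
is a form of Lascoux's observation \cite{La} that triangular matrices are
governed by Demazure crystals.

\begin{prop}\label{prop:cond2}
Let $g:[n]\to[n]$ satisfy $g\geq w$, and let $\prec$ be any order along which
$g$ is weakly increasing. Then every element of $\B_w^\prec(\lambda)$ is
$g$-bounded. In particular, condition {\rm(2)} is satisfied.
\end{prop}
\begin{proof}
First let $g=w$. Then $w$ determines the order, which we denote by $\prec_w$. We
use induction on the length of $w$. If $w$ is the identity, $M_\lambda$ is
diagonal. Otherwise write $w=s_iv$ with $v(s)=i$, $v(t)=i+1$ and $s<t$. Then
$\prec_w$ is obtained from $\prec_v$ as in Lemma~\ref{lem:swap}.

An element of $\B_w^{\prec_w}(\lambda)$ has the form $\sigma f_i^aM$ with
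$M\in\B_v^{\prec_v}(\lambda)$. By induction $M$ is $v$-bounded. So $f_i^aM$ is
$v$-bounded, except that column $s$ may reach row $i+1$. By
Lemma~\ref{lem:swap}, the columns $s$ and $t$ of $\sigma f_i^aM$ vanish below
the rows $i+1=w(s)$ and $i=w(t)$ respectively. This settles the case $g=w$.

For a general $g$, any two orders along which $g$ increases weakly are related
by exchanges of adjacent columns with the same value of $g$. By
Lemma~\ref{lem:swap}, the assertion for one such order implies it for all.
Suppose that it holds for $g$, and let $g'$ be obtained by increasing $g(k)$ by
one. Choose the order so that $k$ comes last among the positions where $g$ has
the value $g(k)$. Then $g'$ also increases weakly along this order, so the
assertion holds for $g'$. Every $g\geq w$ is reached from $w$ by such steps.
\end{proof}

\section{Condition (3) of Theorem~\ref{thm:criterion}}

\begin{prop}\label{prop:cond3}
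If $w$ is tame, then condition {\rm(3)} is satisfied.
\end{prop}
\begin{proof}
Fix a decomposition of $M\in\Gamma(\lambda)$ into chains. It is enough to write
$f_iM$ as a sum of chains of the same sizes, since the summands of an
$h$-bounded matrix are $h$-bounded. Suppose that $f_i$ moves a unit from $(i,a)$
to $(i+1,a)$. Then $i+1\leq h(a)$.

Call a chain \emph{double} if it meets both the rows $i$ and $i+1$. If some
chain of the decomposition passes through $(i,a)$ and is not double, we change
its value at $a$ to $i+1$, and we are done. So assume that all the chains
through $(i,a)$ are double. Among them choose $x$, of size $k$, for which the
column $a'$ with $x(a')=i+1$ is $\prec$-largest. Note that $a'$ is the
$\prec$-successor of $a$ in $[k]$.

We claim that some chain $y$ of the decomposition which is not double passes
through a place $(i,c)$ with $a\prec c\prec a'$. Suppose not. Then every unit in
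a place $(i,c)$ with $a\preceq c\prec a'$ is followed on its chain by a unit in
a place $(i+1,c')$. Moreover $c'\preceq a'$. For $c=a$ this is the choice of
$x$. For $c\neq a$ we have $c\notin[k]$, so the chain has size greater than $k$
and meets column $a'$. Now consider the factor of the bracket word running from
the first opening bracket of column $a$ to the last closing bracket of column
$a'$. We have paired its opening brackets injectively with later closing
brackets of the same factor. So they all cancel, which is absurd since $f_i$
acts in column $a$. This proves the claim.

Let $l>k$ be the size of $y$. As $y(a)\leq i-1$, we have
$$
|\{s\in[l]\mid s\preceq a\}|\leq i-1\leq h(a)-2.
$$
The successor of $a$ in $[l]$ precedes $a'$, so it is not in $[k]$. Let $d$ be
the $\prec$-largest element of $[k]$. By Lemma~\ref{lem:hole}, $c$ is the only
element of $[l]\setminus[k]$ between $a$ and $d$. Thus
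$$
K=\{t\in[k]\mid a'\preceq t\}
$$
is a $\prec$-interval of $[l]$, immediately preceded by $c$. Define $x'$ on
$[k]$ and $y'$ on $[l]$ by
$$
x'(a)=i+1,\qquad x'(t)=\max\{x(t),y(t)\},\quad y'(t)=\min\{x(t),y(t)\}
\quad(t\in K),
$$
and by $x'=x$, $y'=y$ elsewhere.

Both maps are strictly increasing on $K$. Since $y$ is not double,
$y(a')\geq i+2$. Hence $x'(a)<x'(a')$ and $y'(c)=i<i+1=y'(a')$. Also
$x'(a)>x(a)$ and $y'(d)\leq y(d)$. So $x'$ and $y'$ are chains, and replacing
$x,y$ by $x',y'$ gives a decomposition of $f_iM$.
\end{proof}

\begin{rem}
If every $[k]$ is a $\prec$-interval, the chain $y$ cannot exist and no exchange
is needed. One is then dealing with minors on consecutive columns, for which
related results are in \cite{SS,LMS}.
\end{rem}

\section{A necessary condition}

For $S\subset T\subset[n]$ with $|T\setminus S|\geq2$, put
$$
Z(S,T)=\{t\in T\setminus S\mid S+t\text{ and }T-t\text{ are admissible}\}.
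$$

\begin{defn}\label{defn:label}
A \emph{toric labelling} for $w$ is a map $\delta$ from the admissible sets to
an abelian group with the following property. Whenever $Z(S,T)\neq\emptyset$,
there is exactly one two-element subset $\{s,t\}$ of $Z(S,T)$ such that
$$
\delta(S+s)+\delta(T-s)=\delta(S+t)+\delta(T-t).
$$
We denote this subset by $\langle S,T\rangle$.
\end{defn}

The condition is automatic if $|T\setminus S|=2$. In the next two proofs we
therefore assume $|T\setminus S|\geq3$ and $Z=Z(S,T)\neq\emptyset$. We put
$k=|S|+1$ and $l=|T|-1$, so that $k<l$.

\begin{lem}\label{lem:mult}
We have $|Z|\geq2$. For $a\geq1$, the weight $a(\varepsilon_S+\varepsilon_T)$
has multiplicity $\binom{a+|Z|-2}{|Z|-2}$ in $R_w(a\omega_k+a\omega_l)$.
\end{lem}
\begin{proof}
In a monomial of this degree and weight, every factor $p_I$ satisfies
$S\subset I\subset T$, and $p_{S+t}$ occurs as often as $p_{T-t}$. So the weight
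space is spanned by the monomials of degree $a$ in the elements
$u_t=p_{S+t}\,p_{T-t}$, $t\in Z$. These elements are nonzero and satisfy the
incidence relation $\sum_{t\in Z}\pm u_t=0$. Hence $|Z|\geq2$.

Consider the pairs $F_k\subset F_l$ lying between the coordinate subspaces
indexed by $S$ and $T$. Such a pair is given by a nonzero vector $(x_t)$ and a
nonzero linear form $(y_t)$, indexed by $T\setminus S$, with $\sum x_ty_t=0$.
Its Pl\"ucker coordinates are $p_{S+t}=\pm x_t$ and $p_{T-t}=\pm y_t$, the
others being zero. Take $y=\varepsilon_Z$, and any nonzero $x$ supported on $Z$
with sum zero. By Theorem~\ref{thm:standard}, this pair comes from a point of
$X_w$. So every homogeneous relation among the $u_t$ is a multiple of the
incidence relation, and the formula follows.
\end{proof}

\begin{prop}\label{prop:necessary}
If $w$ satisfies {\rm(G)} or {\rm(M)}, then $w$ has a toric labelling.
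\end{prop}
\begin{proof}
We must find $\delta$ such that the elements $z_t=\delta(S+t)+\delta(T-t)$,
$t\in Z$, always take exactly $|Z|-1$ values.

Assume (G). The initial ideal contains no variable, because $\mathfrak a_w$ is
zero in the degrees $\omega_k$. By \cite[\S2]{ES}, after a rescaling of the
variables, the quotient by it is a semigroup algebra in which $p_I$ is a
monomial. Let $\delta(I)$ be its exponent. The quotient has the same dimension
as $R_w$ in each degree and weight. So the case $a=1$ of Lemma~\ref{lem:mult}
gives the result.

Assume (M). For $j\in[n-1]$, let $\Pi_j$ be the convex hull of the
$\varepsilon_I$ with $I$ admissible of size $j$. A suitable multiple of any
rational point of $\Delta_j$ maps to a weight of some $E_w(a\omega_j)$. Hence
$\pi(\Delta_j)\subset\Pi_j$, and equality holds because $p_I^D\neq0$.

Let $\Sigma$ be a face of $\Pi_j$ which is a simplex. A weight in $a\Sigma$
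belongs to at most one monomial of degree $a\omega_j$, so it has multiplicity at
most one. Therefore $\pi$ is injective on the rational points of the rational
polytope $\Delta_j\cap\pi^{-1}(\Sigma)$, and it maps this polytope bijectively
onto $\Sigma$. In particular, there is a unique point $\delta(I)\in\Delta_j$
over each vertex $\varepsilon_I$. If $\varepsilon_I$ and $\varepsilon_{I'}$ are
vertices of $\Sigma$, then $D\delta(I)$ and $(D-1)\delta(I)+\delta(I')$ are the
only points of $D\Delta_j$ over the weights of $p_I^D$ and $p_I^{D-1}p_{I'}$. So
both lie in $\Lambda$, and
\begin{equation}\label{eq:integral}
D\delta(I)\in\Lambda,\qquad\delta(I)-\delta(I')\in\Lambda.
\end{equation}

The linear form $\sum_{s\in S}x_s-\sum_{t\notin T}x_t$ has maximum $|S|$ on
$\Pi_k$ and on $\Pi_l$. It attains it on the simplices whose vertices are the
admissible $\varepsilon_{S+t}$ and the admissible $\varepsilon_{T-t}$
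respectively. A point of $\Delta_k+\Delta_l$ over $\varepsilon_S+\varepsilon_T$
is therefore a sum of two convex combinations
$\sum x_t\delta(S+t)+\sum y_t\delta(T-t)$. Applying $\pi$ gives $x_t=y_t$ for
all $t$. So the fiber of $\Delta_k+\Delta_l$ over $\varepsilon_S+\varepsilon_T$
is $\conv\{z_t\mid t\in Z\}$.

Fix $t_0\in Z$. By \eqref{eq:integral}, the points $z_t-z_{t_0}$ and $Dz_{t_0}$
lie in $\Lambda$. By (M) and Lemma~\ref{lem:mult}, the Ehrhart polynomial of the
lattice polytope $\conv\{z_t-z_{t_0}\}$ equals $\binom{a+|Z|-2}{|Z|-2}$ when $D$
divides $a$, and hence for all $a$. This polytope thus has dimension $|Z|-2$ and
contains $|Z|-1$ lattice points. The first fact shows that the $z_t$ take at
least $|Z|-1$ values, and the second that they take at most $|Z|-1$.
\end{proof}

\begin{lem}\label{lem:restrict}
Suppose that $w$ has a toric labelling. Let $w'$ be the pattern formed by the
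entries of $w$ in an interval of positions, or in an interval of values. Then
$w'$ has a toric labelling.
\end{lem}
\begin{proof}
Let $V$ be the set of these entries, identified with $[\,|V|\,]$ in increasing
order. For $1\leq k<|V|$, let $\kappa(k)$ be the position of the $k$-th entry of
$w$ lying in $V$, and put $O_k=w[\kappa(k)]\setminus V$. By \eqref{eq:adm}, a
$k$-subset $I$ of $V$ is admissible for $w'$ if and only if $I\cup O_k$ is
admissible for $w$. Put $\delta'(I)=\delta(I\cup O_k)$.

Let $S'\subset T'\subset V$ with $k=|S'|+1<l=|T'|-1$, and put $S=S'\cup O_k$,
$T=T'\cup O_l$. It suffices to show that no $t\in O_l\setminus O_k$ lies in
$Z(S,T)$. For an interval of positions, $O_l=O_k$. Suppose that $V$ is an
interval of values. If $t>\max V$, then $S+t$ has more elements above $\max V$
than $w[\kappa(k)]$. If $t<\min V$, then $T-t$ has more elements $\geq\min V$
than $w[\kappa(l)]$. In both cases $t\notin Z(S,T)$.
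\end{proof}

\section{A permutation without toric labelling}

Let $q=58$ and $n=N+3q$. Split $[n]$ into $A=[N]$ and the triples
$$
C_s=\{n-3s+1,\ n-3s+2,\ n-3s+3\},\qquad1\leq s\leq q.
$$
Define $w_N\in W$ by $w_N(1)=N$ and $w_N(n+1-s)=\min C_s$ for $1\leq s\leq q$,
the remaining values being placed in decreasing order in the positions
$2,\ldots,n-q$.

\begin{prop}\label{prop:nolabel}
If $N$ is large enough, then $w_N$ has no toric labelling.
\end{prop}

The proof occupies this section. For $k\leq n-q=N+2q$, the set $w_N[k]$ consists
of $N$ and the $k-1$ largest numbers other than $N$ and the $\min C_s$. So, for
$1\leq|I|\leq N+2q$:
\begin{itemize}
\item[(a)] $I$ is admissible if it meets $A$ and has at most two elements in
each $C_s$;
\item[(b)] $I$ is not admissible if it does not meet $A$;
\item[(c)] $I$ is not admissible if it has more than $2s$ elements in
$C_1\cup\cdots\cup C_s$ for some $s$.
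\end{itemize}
For (a), raise the largest element of $I\cap A$ to $N$, and push the elements of
each $I\cap C_s$ to the top of $C_s$. Statements (b) and (c) follow from
\eqref{eq:adm}.

Call $U\subset[n]\setminus A$ \emph{sparse} if it has at most two elements in
each $C_s$. We say that $U$ has \emph{depth} $s$ if it consists of exactly two
elements from each of $C_1,\ldots,C_s$.

Suppose that $\delta$ is a toric labelling. Subtracting
$\sum_{a\in I\cap A}\delta(\{a\})$ from each $\delta(I)$ does not affect the
equalities in Definition~\ref{defn:label}. So we may assume that
$\delta(\{a\})=0$ for $a\in A$. We shall follow two families of pairs.

First, let $Y\subset A$ with $|Y|\geq2$, and let $U$ be sparse. By (a) and (b),
$Z(\emptyset,Y\cup U)=Y$. Hence $P(Y,U):=\langle\emptyset,Y\cup U\rangle$ is the
unique pair $\{a,a'\}\subset Y$ such that
\begin{equation}\label{eq:P}
\delta((Y-a)\cup U)=\delta((Y-a')\cup U).
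\end{equation}

Secondly, let $Y\subset A$ be nonempty, and let $U$ have depth $s<q$. Put
$T=A\cup U\cup C_{s+1}$. By (a) and (c), $Z(Y\cup U,T)=C_{s+1}$. So
$Q(Y,U):=\langle Y\cup U,T\rangle$ is one of the three pairs in $C_{s+1}$. Since
$T$ does not depend on $Y$, the equality $Q(Y,U)=Q(Y',U)=\{c,c'\}$ implies
\begin{equation}\label{eq:Q}
\delta(Y\cup U+c)-\delta(Y\cup U+c')=\delta(Y'\cup U+c)-\delta(Y'\cup U+c').
\end{equation}

We now colour each nonempty $Y\subset A$ of size at most $350$. Identify $Y$
with $[\,|Y|\,]$ in increasing order. The colour records all the pairs $Q(Y,U)$,
and, for all $S\subset T$ with $T\cap A=Y$, the pair $\langle S,T\rangle$ or the
fact that it is undefined. The number of possible colours does not depend on
$N$. By Ramsey's theorem, applied to each size in turn, for $N$ large there is a
set $H\subset A$ of $350$ elements whose subsets of any given size all have the
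same colour. From now on $Y\subset H$, and we write $Q_U(|Y|)$ for $Q(Y,U)$.

\begin{lem}\label{lem:adjacent}
If $2\leq|Y|<350$ and $U$ is sparse, then $P(Y,U)$ consists of two consecutive
elements of $Y$.
\end{lem}
\begin{proof}
For all $Y\subset H$ of the given size, $P(Y,U)$ consists of the $i$-th and the
$j$-th element, with $i<j$ fixed. Take $K=\{k_1<k_2<\cdots\}\subset H$ with one
more element, and put $K'=K\cup U$. Applying \eqref{eq:P} to $K-k_{i+1}$ and to
$K-k_i$, we obtain
$$
\delta(K'-k_{i+1}-k_{j+1})=\delta(K'-k_i-k_{i+1})=\delta(K'-k_i-k_{j+1}).
$$
Hence $P(K-k_{j+1},U)=\{k_i,k_{i+1}\}$, and $j=i+1$.
\end{proof}

For $0\leq m\leq345$ and $|Y|=m+2$, let $\alpha_U(m)$ and $\beta_U(m)$ be the
numbers of elements of $Y$ which are smaller, respectively larger, than both
elements of $P(Y,U)$. They do not depend on $Y$, and
$$
\alpha_U(m)+\beta_U(m)=m.
$$

\begin{lem}\label{lem:monotone}
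Let $V$ be sparse, with $V=U$ or $V=U+c$. Then, for $0\leq m<345$,
$$
\alpha_V(m)\leq\alpha_U(m+1),\qquad\beta_V(m)\leq\beta_U(m+1).
$$
\end{lem}
\begin{proof}
We may assume $m\geq1$. Choose $a_1<a_2<a_3$ in $H$, and a set $Y\subset H$
consisting of $\alpha_V(m)$ elements smaller than $a_1$ and $\beta_V(m)$
elements larger than $a_3$. Put $S=Y\cup U$, $\delta_i=\delta(S+a_i)$ and
$\delta_{ij}=\delta(S+a_i+a_j)$. It suffices to show that two of
$\delta_{12},\delta_{13},\delta_{23}$ are equal, for then
$P(Y+a_1+a_2+a_3,U)\subset\{a_1,a_2,a_3\}$.

If $\delta_1=\delta_2=\delta_3$, this follows from the existence of the pair
$\langle S,S+a_1+a_2+a_3\rangle$. By \eqref{eq:P}, this covers the case $V=U$.

Let $V=U+c$. By \eqref{eq:P}, the element $\gamma=\delta(S+c+a_i)$ does not
depend on $i$. Consider the pairs $\langle S,S+c+a_i+a_j\rangle$, which are
defined by (a). By the choice of $H$, one of the equalities
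$$
\delta_i+\gamma=\delta_j+\gamma,\qquad
\delta(S+c)+\delta_{ij}=\delta_i+\gamma,\qquad
\delta(S+c)+\delta_{ij}=\delta_j+\gamma
$$
holds for all $i<j$ simultaneously. The first gives
$\delta_1=\delta_2=\delta_3$, the second gives $\delta_{12}=\delta_{13}$, and
the third gives $\delta_{13}=\delta_{23}$.
\end{proof}

\begin{lem}\label{lem:drop}
Let $U$ have depth $s<q$. Let $m\geq1$ and $m+2\leq m'\leq345$, and suppose that
$Q_U(m)=Q_U(m')$. Put $V=U\cup Q_U(m)$. Then
$$
\alpha_V(m'-2)<\alpha_U(m)\qquad\text{or}\qquad\beta_V(m'-2)<\beta_U(m).
$$
\end{lem}
\begin{proof}
Suppose not. Take $Y'\subset H$ of size $m'$, and put $P=P(Y',V)$. We can choose
$Y\subset Y'\setminus P$ consisting of $\alpha_U(m)$ elements smaller than $P$
and $\beta_U(m)$ elements larger than $P$. Then $|Y|=m$ and $P(Y\cup P,U)=P$.

Put $S=Y\cup U$ and $T=Y'\cup V$. By (a), $Z(S,T)=T\setminus S$. Writing
$P=\{a,a'\}$, we get from \eqref{eq:P}
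$$
\delta(S+a)=\delta(S+a'),\qquad\delta(T-a)=\delta(T-a').
$$
So $\langle S,T\rangle=P$. Writing $Q_U(m)=\{c,c'\}$, we get from \eqref{eq:Q}
$$
\delta(S+c)-\delta(S+c')=\delta(T-c')-\delta(T-c).
$$
So $\langle S,T\rangle=\{c,c'\}$ as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nolabel}]
The function $Q_\emptyset$ takes at most three values, so it agrees at two of
the numbers $1,9,57,345$. Call them $r<r'$. Then $r\leq57$ and $r'\geq6r+3$.
Lemmas~\ref{lem:monotone} and~\ref{lem:drop} are symmetric in $\alpha$ and
$\beta$. So by Lemma~\ref{lem:drop} we may assume that
$\beta_U(r'-2)<\beta_\emptyset(r)\leq r$ for some $U$ of depth $1$. As $\beta_U$
is weakly increasing, the following statement holds for $j=r$:
\begin{equation}\label{eq:descent}
\beta_U(6j+1)\leq j-1\quad\text{for some $U$ of depth at most }r+1-j.
\end{equation}
It is false for $j=0$. We reach a contradiction by showing that it passes from
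$j\geq1$ to $j-1$.

Let $U$ be as in \eqref{eq:descent}. Its depth is at most $r<q$. If
$\beta_U(6j-5)<\beta_U(6j+1)$, the same $U$ works for $j-1$. Otherwise $\beta_U$
is constant on $[6j-5,6j+1]$. Among the four odd numbers of this interval,
choose $m<m'$ with $Q_U(m)=Q_U(m')$, and put $V=U\cup Q_U(m)$. Applying
Lemma~\ref{lem:monotone} twice gives
$$
\beta_V(m'-2)\leq\beta_U(m')=\beta_U(m).
$$
Since $m'-2\geq m$, it follows that $\alpha_V(m'-2)\geq\alpha_U(m)$. So
Lemma~\ref{lem:drop} yields
$$
\beta_V(6j-5)\leq\beta_V(m'-2)<\beta_U(m)\leq j-1,
$$
and $V$ works for $j-1$.
\end{proof}

\section{Consequences}

\begin{thm}\label{thm:positive}
Suppose that $w$ or $\Theta(w)$ is tame. Then $X_w$ has a flat Gr\"obner
degeneration, in its Pl\"ucker embedding, to a normal toric variety with normal
multicone. Moreover {\rm(M)} holds with $D=1$ and with $0/1$-polytopes
$\Delta_k$, and every lattice point of $\sum_km_k\Delta_k$ is a sum of $m_1$
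vertices of $\Delta_1$, $m_2$ vertices of $\Delta_2$, and so on.
\end{thm}
\begin{proof}
For tame $w$, combine Theorem~\ref{thm:criterion} with Lemma~\ref{lem:cond1} and
Propositions~\ref{prop:cond2} and~\ref{prop:cond3}. The diagram automorphism
gives an isomorphism $X_w\cong X_{\Theta(w)}$ which sends $p_I$ to $\pm p_J$,
where $J=\{n+1-i\mid i\notin I\}$. It acts linearly on the pairs formed by a
degree and a weight, so it preserves all the assertions.
\end{proof}

\begin{rem}
The elements treated in \cite{DY2} are products of factors
$s_{a_t}s_{a_t-1}\cdots s_{b_t}$ with $a_t$ increasing and $b_t$ weakly
decreasing. Multiplication on the right by the $t$-th factor moves the entry
$a_t+1$, which exceeds all the entries before it, to the place just after the
initial entries $1,\ldots,b_t-1$. So these elements avoid $231$, and their
images under $\Theta$ avoid $312$. They therefore avoid $4231$ and $2413$, as do
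the direct sums also considered in \cite{DY2}. By Lemma~\ref{lem:classes}(1),
Theorem~\ref{thm:positive} covers all of them, together with all the triangular
elements of \cite{Fo}. We do not claim that our special fiber comes from a
distributive lattice, as it does in \cite{DY2}.
\end{rem}

Some hypothesis on $w$ is necessary, even for smooth Schubert varieties.

\begin{thm}\label{thm:negative}
Let $N$ be large enough and $n=N+174$. The Schubert variety
$$
X_{w_N}=\{F\in G/B\mid F_1\subset\C^N,\ \
\C^{n-3s}\subset F_{n-s}\text{ for }1\leq s\leq58\}
$$
is smooth, and $w_N$ satisfies neither {\rm(G)} nor {\rm(M)}.
\end{thm}
\begin{proof}
A point of the right-hand side is obtained by choosing $F_{n-1},\ldots,F_{n-q}$
in turn, then $F_1\subset\C^N$, and then a complete flag in $F_{n-q}/F_1$. So
this $B$-stable variety is a tower of projective bundles, of dimension
$\sum_{s=1}^q2s+(N-1)+\binom{n-q-1}{2}$. This is the number of inversions of
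$w_N$, and the variety contains $w_NB$. Hence it equals $X_{w_N}$. The last
assertion follows from Propositions~\ref{prop:necessary}
and~\ref{prop:nolabel}.
\end{proof}

If the single condition $F_1\subset\C^N$ is dropped, one obtains one of the
varieties of \cite{DY2}, with all the $b_t$ equal to $1$. The failure of (M)
shows that no reduced expression of $w_N$ gives string polytopes \cite{Li} which
are additive in $\lambda$. It also restricts the degenerations which do not take
place in the Pl\"ucker embedding.

\begin{cor}
Let $w=w_N$ be as in Theorem~\ref{thm:negative}, and let $D\geq1$. Consider a
flat projective family over the affine line, with a fiberwise action of the
diagonal torus and with linearized line bundles
$\mathcal M_1,\ldots,\mathcal M_{n-1}$. Suppose that one fiber is $X_w$ with the
bundles $\mathcal L_{D\omega_k}$, and that another is a normal toric variety
$X_0$ on which the diagonal torus acts through the dense torus. Then some
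$\mathcal M_k$ is not nef on $X_0$.
\end{cor}
\begin{proof}
Suppose that they are all nef. The equivariant Euler characteristic of
$\bigotimes_k\mathcal M_k^{a_k}$ is the same on both fibers. For $a_k\geq0$, the
higher cohomology vanishes on $X_w$ by Theorem~\ref{thm:standard}, and on $X_0$
by Demazure's vanishing theorem. Tensor products of nef bundles on $X_0$
correspond to Minkowski sums of their polytopes. So the polytopes of the
$\mathcal M_k$, divided by $D$, give (M), the linearizations being recorded in
$n-1$ additional coordinates. This contradicts Theorem~\ref{thm:negative}.
\end{proof}

This failure is in fact the typical behaviour.

\begin{thm}\label{thm:count}
There is a constant $c>0$ such that, for all large $n$, at most $(n!)^{1-c}$
permutations of $[n]$ satisfy {\rm(G)} or {\rm(M)}.
\end{thm}
\begin{proof}
Fix a permutation $v$ of $[r]$ without toric labelling. Let $w$ be the relative
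order of $n$ independent uniform numbers in $[0,1)$, which we write in base $r$.
Then $w$ is a uniform random permutation.

Let $j\geq0$ with $r^j\leq\sqrt n$. Sort the positions into classes according to
the first $j$ digits. The values of $w$ on each class form an interval. Cut each
class, in increasing order of positions, into consecutive groups of $r$
positions, leaving fewer than $r$ over. For large $n$ this gives at least
$n/r-\sqrt n\geq n/(2r)$ groups.

Given the first $j$ digits of all the numbers, each group independently has
probability $r^{-r}$ that its $(j+1)$-th digits are $v(1)-1,\ldots,v(r)-1$. If
this happens, two applications of Lemma~\ref{lem:restrict} show that $w$ has no
toric labelling. There are at least $\frac12\log_rn$ values of $j$. So the
probability that $w$ has a toric labelling is at most
$$
(1-r^{-r})^{(n\log_rn)/(4r)}=n^{-cn}\leq(n!)^{-c},
$$
where $c>0$ depends only on $r$. We conclude by
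Proposition~\ref{prop:necessary}.
\end{proof}

In small rank, on the other hand, Lemma~\ref{lem:classes}(3) leaves no
exception.

\begin{cor}
The conclusions of Theorem~\ref{thm:positive} hold for every Schubert variety of
$SL_n/B$ with $n\leq7$.
\end{cor}

In particular they hold for the four elements $s_1s_3s_2$, $s_2s_1s_3$,
$s_2s_1s_3s_2$ and $s_1s_2s_3s_2s_1$ left aside in \cite{DY2}. For $n=8$ and
$w=37845126$, neither $w$ nor $\Theta(w)$ is tame, and we do not know whether
(G) or (M) holds. The value of $N$ supplied by Ramsey's theorem is very large.
The smallest $n$ for which (G) or (M) can fail, and the exact set of
permutations satisfying them, remain to be determined.

\begin{thebibliography}{99}

\bibitem{AB} V.~Alexeev and M.~Brion, \emph{Toric degenerations of spherical
varieties}, Selecta Math. (N.S.) \textbf{10} (2004), 453--478.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups},
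Grad. Texts in Math. 231, Springer, 2005.

\bibitem{BLMM} L.~Bossinger, S.~Lamboglia, K.~Mincheva and F.~Mohammadi,
\emph{Computing toric degenerations of flag varieties}, in Combinatorial
Algebraic Geometry, Springer, 2017, 247--281.

\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in
geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem{Ca} P.~Caldero, \emph{Toric degenerations of Schubert varieties},
Transform. Groups \textbf{7} (2002), 51--60.

\bibitem{CM} O.~Clarke and F.~Mohammadi, \emph{Standard monomial theory and
toric degenerations of Schubert varieties from matching field tableaux},
arXiv:2009.03215.

\bibitem{DK} V.~I.~Danilov and G.~A.~Koshevoy, \emph{Arrays and the
combinatorics of Young tableaux}, Russian Math. Surveys \textbf{60} (2005),
269--334.

\bibitem{DY1} R.~Dehy and R.~W.~T.~Yu, \emph{Lattice polytopes associated to
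certain Demazure modules of $sl_{n+1}$}, J. Algebraic Combin. \textbf{10}
(1999), 149--172.

\bibitem{DY2} R.~Dehy and R.~W.~T.~Yu, \emph{Degeneration of Schubert varieties
of $SL_n/B$ to toric varieties}, arXiv:math/0012124.

\bibitem{ES} D.~Eisenbud and B.~Sturmfels, \emph{Binomial ideals}, Duke Math. J.
\textbf{84} (1996), 1--45.

\bibitem{Fo} G.~Fourier, \emph{PBW-degenerated Demazure modules and Schubert
varieties for triangular elements}, arXiv:1408.6939.

\bibitem{GL} N.~Gonciulea and V.~Lakshmibai, \emph{Degenerations of flag and
Schubert varieties to toric varieties}, Transform. Groups \textbf{1} (1996),
215--248.

\bibitem{Ka} M.~Kashiwara, \emph{The crystal base and Littelmann's refined
Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

\bibitem{Ki} V.~Kiritchenko, \emph{Newton--Okounkov polytopes of Bott--Samelson
varieties as Minkowski sums}, arXiv:1801.00334.

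\bibitem{KM} M.~Kogan and E.~Miller, \emph{Toric degeneration of Schubert
varieties and Gelfand--Tsetlin polytopes}, Adv. Math. \textbf{193} (2005),
1--17.

\bibitem{La} A.~Lascoux, \emph{Double crystal graphs}, in Studies in memory of
Issai Schur, Progr. Math. 210, Birkh\"auser, 2003, 95--114.

\bibitem{vL} M.~A.~A.~van Leeuwen, \emph{Double crystals of binary and integral
matrices}, Electron. J. Combin. \textbf{13} (2006), R86.

\bibitem{Li} P.~Littelmann, \emph{Cones, crystals, and patterns}, Transform.
Groups \textbf{3} (1998), 145--179.

\bibitem{LMS} R.~I.~Liu, K.~M\'esz\'aros and A.~St.~Dizier, \emph{Schubert
polynomials as projections of Minkowski sums of Gelfand--Tsetlin polytopes},
arXiv:1903.05548.

\bibitem{SS} F.~Sottile and B.~Sturmfels, \emph{A sagbi basis for the quantum
Grassmannian}, arXiv:math/9908016.

\bibitem{St} B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, Univ.
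Lecture Ser. 8, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
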